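\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb, enumitem}
\usepackage[breaklinks=true,colorlinks=true]{hyperref}

\allowdisplaybreaks

\newcommand \br{\mathbb{R}}
\newcommand \bc{\mathbb{C}}
\newcommand \bK{\mathbb{K}}
\newcommand \la{\lambda}
\newcommand \ve{\varepsilon}
\newcommand \<{\langle}
\renewcommand \>{\rangle}
\newcommand \gv{\mathfrak{v}}
\newcommand \gz{\mathfrak{z}}
\newcommand \gm{\mathfrak{m}}
\newcommand \gu{\mathfrak{u}}
\newcommand \cE{\mathcal{E}}
\newcommand \cD{\mathcal{D}}
\newcommand \cR{\mathcal{R}}
\newcommand \cL{\mathcal{L}}
\newcommand \II{\mathrm{II}}
\newcommand \re{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title{Isoparametric foliations of Damek-Ricci spaces}
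\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C12, 53C30, 53C40; Secondary 53C25}
\keywords{harmonic manifold, Damek-Ricci space, isoparametric hypersurface, Riemannian foliation}

\begin{abstract}
We classify the foliations of Damek-Ricci spaces by equidistant hypersurfaces of constant mean curvature, assuming nothing about homogeneity or principal curvatures. Such a foliation either consists of horospheres or is parallel to a ruled minimal hypersurface. In the second case it is homogeneous, unless the space is non-symmetric and the centre of its nilradical has dimension $3$ or $7$. Each of these exceptional spaces carries inhomogeneous foliations, and we find all of them.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

This paper is about isoparametric hypersurfaces of harmonic manifolds. A hypersurface is called \emph{isoparametric} if it and all the nearby parallel hypersurfaces have constant mean curvature. Harmonic manifolds are the spaces in which small geodesic spheres have this property. Besides the flat and the rank-one symmetric spaces, they include the \emph{Damek-Ricci spaces} \cite{DR,BTV}, a family of solvable Lie groups which contains the complex, quaternionic and Cayley hyperbolic spaces, but most of whose members are not symmetric.

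Kim, Nikolayevsky and Park \cite{KNP} studied how much of the geometry of a harmonic manifold passes to its submanifolds. They classified the totally geodesic submanifolds of Damek-Ricci spaces and the Einstein hypersurfaces of the Cayley planes. Both conditions turn out to be very restrictive. Isoparametric hypersurfaces, which inherit from geodesic spheres the property that defines harmonicity, are much more plentiful. They were classified by Cartan \cite{Car} in the real hyperbolic space and by D\'iaz-Ramos, Dom\'inguez-V\'azquez and Sanmart\'in-L\'opez \cite{DDS} in the complex hyperbolic space; for the projective spaces see \cite{DK,DMR}. In non-symmetric Damek-Ricci spaces, large families were constructed in \cite{DD} and \cite{CH1}, and Csik\'os and Horv\'ath \cite{CH2} classified the isoparametric functions of a prescribed rational form.

\medskip

We solve the classification problem, in every Damek-Ricci space $S$, for the isoparametric families which have no focal points. Such a family is a Riemannian foliation of codimension one whose leaves have constant mean curvature, and we call it an \emph{isoparametric foliation}. As $S$ is simply connected, its leaves are the level sets of a smooth function $u: S \to \br$ such that
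\begin{equation}\label{eq:iso}
  |\nabla u| = 1, \qquad \Delta u = H(u)
\end{equation}
for some function $H$. The foliation is \emph{homogeneous} if its leaves are the orbits of a group of isometries.

Let $\gv \oplus \gz$ be the generalised Heisenberg algebra of $S$, so that $\gv$ is a module over the Clifford algebra of the centre $\gz$. We realise $S$ as the set of pairs $(V,W) \in \gv \oplus (\br \oplus \gz)$ with $t := \re W - \frac14 |V|^2 > 0$, and we let $W$ act on $\gv$ by Clifford multiplication (see Section~\ref{s:pre}).

\begin{theorem} \label{t:main}
Up to a left translation, the isoparametric foliations of a Damek-Ricci space are precisely the following.
\begin{enumerate}[label=\emph{(\arabic*)},ref=\arabic*]
  \item \label{it:horo}
  The foliations by horospheres with a common centre.

  \item \label{it:vert}
  The foliations by the level sets of $t^{-1/2}\<V,U\>$, where $U \in \gv$ is a unit vector.

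  \item \label{it:inv}
  When $\dim \gz \in \{1,3,7\}$, the foliations by the level sets of
  \begin{equation*}
    \frac{\<V,WU\> - c\,|W|^2}{|W| \sqrt{t}},
  \end{equation*}
  where $c \in \{0,1\}$ and $U$ is a unit vector lying in an irreducible submodule of $\gv$.
\end{enumerate}
\end{theorem}

The foliations in case~\eqref{it:vert} are the orbit foliations of subgroups of $S$ of codimension one. They appear in \cite{DD}, and in the symmetric case, in the classification of homogeneous foliations by Berndt and Tamaru \cite{BT}. Those in case~\eqref{it:inv} are images of foliations of type~\eqref{it:vert} under a geodesic symmetry. If $S$ is symmetric this gives nothing new. If it is not, the geodesic symmetry is not an isometry, and to our knowledge these examples have not been noticed before.

\begin{corollary*}
A Damek-Ricci space has an inhomogeneous isoparametric foliation whose leaves are not horospheres if and only if it is non-symmetric and $\dim \gz \in \{3,7\}$.
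\end{corollary*}

We do not classify the isoparametric families which have a focal submanifold; the absence of focal points is used in an essential way in Sections~\ref{s:mean} and~\ref{s:dual}. On the other hand, the proof treats all Damek-Ricci spaces at once and relies on no classification in the symmetric case.

\medskip

The usual tools, Cartan's formula and the lift by the Hopf map, are not available in a general Damek-Ricci space. In Section~\ref{s:mean} we replace the former by the fact that WKB expansions acquire no logarithms at caustics. This is close in spirit to the trivial monodromy condition of \cite{DG}. Together with an estimate at infinity, it determines the function $H$. In Section~\ref{s:dual} we show that the minimal leaf is ruled, like the Lohnherr hypersurface of the complex hyperbolic space \cite{LR}. The rulings are the focal varieties found in \cite{CH1}, and they are parametrised by a degenerate submanifold of the pseudo-Riemannian space $\{t<0\}$. In Section~\ref{s:proof} we determine this submanifold by following its null geodesics to the boundary of $S$ and rescaling.

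\section{Preliminaries}
\label{s:pre}

\subsection{Damek-Ricci spaces}
\label{ss:DR}

Let $\gv \oplus \gz$ be a generalised Heisenberg algebra: the operators $J_\zeta$, $\zeta \in \gz$, defined by $\<J_\zeta U,V\>=\<[U,V],\zeta\>$ satisfy $J_\zeta^2=-|\zeta|^2$. Put
\begin{equation*}
  m=\dim \gv > 0, \qquad k=\dim \gz > 0, \qquad h=\tfrac12 m+k, \qquad \bK=\br \oplus \gz .
\end{equation*}
For $\eta=\tau+\zeta \in \bK$ we write $\re \eta=\tau$, $\bar\eta=\tau-\zeta$ and $\eta V=\tau V+J_\zeta V$. Elements of $\bK$ will be multiplied and divided only inside a plane $\br \oplus \br\zeta \cong \bc$. Define $\{U,V\}=\<U,V\>+[U,V] \in \bK$. Then
\begin{equation*}
  \<\{U,V\},\eta\>=\<\eta U,V\>, \qquad \{V,U\}=\overline{\{U,V\}}, \qquad \{U,\eta U\}=|U|^2\eta .
\end{equation*}
For a unit vector $U$, the orthogonal projection of $V$ to $\bK U$ is $\{U,V\}U$. Hence for $U \ne 0$,
\begin{equation}\label{eq:CS}
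  |\{U,V\}| \le |U|\,|V|, \quad \text{with equality if and only if } V \in \bK U.
\end{equation}

We use the Siegel domain model of $S$; for the facts in this subsection see \cite[Chapter~4]{BTV}, \cite{CDKR} and \cite{Rou}. On the space $\cE=\gv \oplus \bK$ of pairs $(V,W)$ put $\rho=\re W$ and $t=\rho-\frac14|V|^2$. Denote
\begin{equation*}
  S=\{t>0\}, \qquad \partial S=\{t=0\}, \qquad S^*=\{t<0\}.
\end{equation*}
The Damek-Ricci group consists of the affine maps
\begin{equation}\label{eq:action}
  (V,W) \mapsto (V_0+\la V,\; W_0+\la^2W+\tfrac12\la\{V_0,V\}), \qquad (V_0,W_0) \in \partial S, \; \la>0 .
\end{equation}
It acts simply transitively on $S$ and on $S^*$. We call all these maps translations, and we use the base points $o=(0,1)$ and $o^*=(0,-1)$. The maps with $\la=1$ identify $\partial S$ with the generalised Heisenberg group; their action is denoted by a dot. The metric of $S$ is
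\begin{equation}\label{eq:metric}
  t^{-1}|dV|^2+t^{-2}|dW-\tfrac12\{V,dV\}|^2 .
\end{equation}
Its volume density is $t^{-h-1}$, and $\nabla \log t=t\partial_\rho$. The squared norm of a covector $(\xi,\eta)$ is $t\,g_0(\xi,\eta)$ and the Laplacian is $\Delta=t\cD$, where
\begin{gather*}
  g_0(\xi,\eta)=|\xi|^2+\<\xi,\eta V\>+\rho|\eta|^2, \\
  \cD=\Delta_V+\textstyle\sum_j \<e_jV,\partial_V\>\partial_{W_j}+\rho\Delta_W+(1-k)\partial_\rho ,
\end{gather*}
and $e_j$ is an orthonormal basis of $\bK$. It follows that
\begin{equation}\label{eq:conj}
  \Delta(t^\sigma v)=t^{\sigma+1}(\cD+2\sigma\partial_\rho)v+\sigma(\sigma-h)t^\sigma v .
\end{equation}

For $p,q \in \cE$ let
\begin{equation*}
  D(p,q)=W_p+\overline{W_q}-\tfrac12\{V_q,V_p\} \in \bK .
\end{equation*}
Then $D(q,p)=\overline{D(p,q)}$, and the map \eqref{eq:action} multiplies both $D$ and $t$ by $\la^2$. The distance in $S$ is given by $\cosh^2 \frac12 d(p,q)=|D(p,q)|^2/(4t(p)t(q))$. The Busemann function of $\beta \in \partial S$ is $\log(|D(\cdot,\beta)|^2/t)$, up to a constant. Every Busemann function has Laplacian $h$, and the volume density of geodesic spheres is $(2\sinh \frac r2)^{m+k}\cosh^k \frac r2$.

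For $\nu=(\xi,\eta) \in \cE=T_oS$ with $\eta \ne 1$ put $\chi=|1-\eta|^2$ and
\begin{equation*}
  C(\nu)=\big(2(1-\eta)^{-1}\xi,\; (1+\eta)(1-\eta)^{-1}\big), \qquad \text{so that } t(C(\nu))=(1-|\nu|^2)/\chi .
\end{equation*}
The map $C$ is a bijection onto the set of points $y$ with $D(o,y) \ne 0$. The geodesic with the unit initial vector $\nu$ is $r \mapsto C(R\nu)$, where here and below $R=\tanh\frac r2$. We write $\chi_R=1-2R\tau+R^2|\eta|^2$. In particular, the geodesic symmetry at $o$ is $(V,W) \mapsto (-W^{-1}V,W^{-1})$, and it takes $t$ to $t/|W|^2$.

A Clifford module of dimension $k+1$ exists only for $k=1,3,7$. For these $k$ every irreducible module has this dimension, and the corresponding Damek-Ricci space is the complex, quaternionic or Cayley hyperbolic plane.

\begin{example} \label{ex:exist}
We check that the foliations of Theorem~\ref{t:main} are isoparametric. For horospheres this is clear. Let $f=t^{-1/2}\phi$. By \eqref{eq:conj}, the equations $|\nabla f|^2=\frac14(1+f^2)$ and $\Delta f=\frac14(2h+1)f$ are equivalent to
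\begin{equation}\label{eq:phi}
  g_0(d\phi)-\phi\,\partial_\rho\phi=\tfrac14, \qquad (\cD-\partial_\rho)\phi=0 .
\end{equation}
When they hold, the function $u$ defined by $\sinh\frac u2=f$ satisfies \eqref{eq:iso} with $H(r)=h\tanh\frac r2$. For a unit vector $U$, the function $\phi=\frac12(\<V,U\>-c)$ solves \eqref{eq:phi}, which gives case~\eqref{it:vert}.

Now suppose that $U$ lies in a submodule $\gm$ of dimension $k+1$. The Damek-Ricci space $S_\gm$ of $\gm \oplus \gz$ is symmetric. Applying its geodesic symmetry to the previous solution, with $-U$ in place of $U$, we see that $\phi=\frac12|W|(\<W^{-1}V,U\>-c)$ solves \eqref{eq:phi} on $S_\gm$. The projection $\gv \oplus \bK \to \gm \oplus \bK$ maps $S$ into $S_\gm$. For functions which factor through it, the equations \eqref{eq:phi} of $S$ are the same as those of $S_\gm$. So $\phi$ is a solution on $S$, which gives case~\eqref{it:inv}.
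\end{example}

\subsection{The Jacobian of a hypersurface}
\label{ss:jac}

For a submanifold of $\cE$, we denote by $\II$ its second fundamental form with respect to the \emph{affine} structure of $\cE$. It takes values in the quotient of $\cE$ by the tangent space. The components of a vector $X \in \cE$ are denoted $X_V$ and $X_W$.

\begin{lemma} \label{l:Q}
Let $M \subset S$ be a hypersurface through $o$, and let $y=C(\nu)$. The point $o$ is critical for the function $F_y=|D(\cdot,y)|^2/t$ on $M$ if and only if $\nu \perp T_oM$. In that case the Hessian of $F_y$ is $2\chi^{-1}Q(\nu)$, where $\chi=4|D(o,y)|^{-2}$ and
\begin{equation}\label{eq:Q}
  Q(\nu)(X)=|X_V|^2+\chi\,|X_W-\{(1-\eta)^{-1}\xi,X_V\}|^2-2\<\nu,\II(X,X)\> .
\end{equation}
For a unit normal $\nu$, the Jacobian of the normal exponential map of $M$ at $r\nu$ is
\begin{equation}\label{eq:omega}
  \omega(r)=\cosh^{2h}\tfrac r2 \, \det Q(R\nu).
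\end{equation}
\end{lemma}
\begin{proof}
The map $D(\cdot,y)$ is affine. Its value at $o$ is $2(1-\eta)/\chi$, and its linear part is $X_W-\{(1-\eta)^{-1}\xi,X_V\}$. So the function $|D(\cdot,y)|^2-4t/\chi$ vanishes at $o$ and has differential $-4\chi^{-1}\<\nu,\cdot\>$ there. Its Hessian on $M$ is $2\chi^{-1}Q(\nu)$, which proves the first two claims. For $y=C(R\nu)$ it follows that the Hessian of $d(\cdot,y)$ on $M$ is $Q(R\nu)/(2R)$. The Jacobian is the determinant of this Hessian multiplied by the volume density of the sphere of radius $r$.
\end{proof}

To use Lemma~\ref{l:Q} at another point, we translate that point to $o$. Thus $\xi$ and $\eta=\tau+\zeta$ will denote the components of the unit normal in a left-invariant frame.

\section{Mean curvature of the leaves}
\label{s:mean}

Let $u$ satisfy \eqref{eq:iso}. Its gradient lines are complete geodesics, and their flow identifies $S$ with $M \times \br$, where $M=\{u=0\}$. In particular, the leaves are connected and have no focal points, so $Q(R\nu)$ is positive definite for $|R|<1$. As $H=\omega'/\omega$, the rational function $P(R)=\det Q(R\nu)$ is the same at all points of $M$. Hence $H$ is a rational function of $e^r$, and $u$ is real-analytic by elliptic regularity.

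\begin{proposition} \label{p:H}
Either the leaves are horospheres with a common centre, or, after adding a constant to $u$, we have $H(r)=h\tanh\frac r2$.
\end{proposition}

We first dispose of a special case.

\begin{lemma} \label{l:angle}
If $\tau$ and $|\zeta|$ are constant on some leaf, then the leaves are the level sets of $t$, or the foliation is a translate of one in case~\eqref{it:vert} of Theorem~\ref{t:main}.
\end{lemma}
\begin{proof}
Along a normal geodesic, $t$ is proportional to $(1-R^2)/\chi_R$. This function determines $\tau$ and $|\zeta|$ at each moment, so they are constant on every leaf. If $\tau=\pm1$, then $u=\pm\log t$ up to a constant.

Otherwise $t$ has a maximum along the geodesic, and so $\tau=0$ on some leaf $M$. Then $M$ is a union of lines parallel to $\partial_\rho$. Along such a line the conormal of $M$ is a fixed covector $(\xi_0,\zeta_0)$, and so $\nu$ is proportional to $(\sqrt t\,(\xi_0+\frac12\zeta_0V),\,t\zeta_0)$. As $|\zeta|$ is constant, either $\xi \equiv 0$ or $\zeta \equiv 0$ on $M$. In the first case the left-invariant distribution $\gv$ is tangent to $M$, hence so is $[\gv,\gv]=\gz$, which is impossible. Thus $\eta \equiv 0$, and $M=(M' \times \bK) \cap S$ for a hypersurface $M' \subset \gv$.

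Substitute $X_W=R\{\xi,X_V\}$ in $Q(R\nu)$ at a point of height $t$. Positivity shows that the principal curvatures of $M'$ are bounded by $\frac12t^{-1/2}$. As $t$ is arbitrary, $M'$ is a hyperplane.
\end{proof}

For the rest of this section we assume that the pair $(\tau,|\zeta|)$ is non-constant on every leaf. The finite poles of $Q(R\nu)$ are zeros of $\chi_R$, and these vary with the point of $M$. So $P$ is a polynomial. When $\eta \ne 0$, we have
\begin{equation}\label{eq:top}
  Q(R\nu)(X)=R^2|\eta|^2\,|X_W+\{\eta^{-1}\xi,X_V\}|^2+O(R) \qquad \text{as } R \to \infty .
\end{equation}
The leading form has rank $k$ on $\nu^\perp$, and so $\deg P \le m+2k=2h$. By \eqref{eq:omega}, $e^{hr}\omega$ is a polynomial in $z=e^r$. If $z_1,\dots,z_l$ are its nonzero roots, listed with multiplicities, then for some $c \in \br$,
\begin{equation}\label{eq:H}
  H=c+\frac12\sum_{j=1}^l \frac{z+z_j}{z-z_j}.
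\end{equation}

The next lemma is our substitute for Cartan's formula.

\begin{lemma} \label{l:res}
All the residues of the rational form $(H^2-h^2)\,dr$ on the Riemann sphere of the variable $z$ are zero.
\end{lemma}
\begin{proof}
We use $R=(z-1)/(z+1)$ as the coordinate and fix $R_0 \in \bc \cup \{\infty\}$. Replacing $u$ by $-u$ if necessary, we can assume that $R_0 \ne -1$. Let $\kappa$ be a formal parameter, let $\sigma=\kappa+\frac h2$, and let $b(r)$ be a primitive of $-\frac14H'-\frac18(H^2-h^2)$. A direct substitution shows that $e^{-\kappa u}\omega(u)^{-1/2}(1+\kappa^{-1}b(u))$ solves $\Delta\psi=\sigma(\sigma-h)\psi$ modulo $e^{-\kappa u}O(\kappa^{-1})$. By \eqref{eq:conj}, the expression
\begin{equation}\label{eq:wkb}
  e^{\kappa\varphi}a\,(1+\kappa^{-1}b), \qquad \varphi=-u-\log t, \quad a=t^{-h/2}\omega(u)^{-1/2},
\end{equation}
solves, to the same order, the equation
\begin{equation}\label{eq:poly}
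  \big(\cD+(2\kappa+h)\partial_\rho\big)v=0 .
\end{equation}
This equation has polynomial coefficients, and its principal symbol is $g_0(\xi,\eta)+2\tau$. It suffices to prove that $b$ is meromorphic at $R_0$.

Choose a point of $M$ at which $\eta \ne -1$ and $\chi_{R_0} \ne 0$ (for $R_0=\infty$ this means $\eta \ne 0$), and translate it to $o$. The normal geodesic $C(R\nu)$ comes from the point $\beta=C(-\nu) \in \partial S$. Along it, $du$ equals the differential of the Busemann function of $\beta$, so $d\varphi=-d\log|D(\cdot,\beta)|^2$. Moreover, $|D(C(R\nu),\beta)|^2$ is a constant multiple of $(1+R)^2/\chi_R$. Therefore the bicharacteristic $(C(R\nu),d\varphi)$ is a rational curve in the complexification of $T^*\cE$, and it is finite at $R_0$. The differential of its Hamiltonian time is $-\frac12t\,dr=-dR/\chi_R$, which is regular and nonzero at $R_0$. Hence the Hamiltonian flow continues the graph of $d\varphi$ to a holomorphic Lagrangian submanifold $\cL$ near the point with parameter $R_0$. The projection of $\cL$ to the base is regular at the nearby points of the bicharacteristic, except possibly at $R_0$ itself.

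We now apply Maslov's construction \cite{MF}. Split the linear coordinates as $(x',x'')$ in such a way that $x'$ and the momenta $p''$ dual to $x''$ are coordinates on $\cL$ near our point. Let $\tilde\varphi(x',p'')$ be the generating function of $\cL$. The Fourier transform of \eqref{eq:poly} in $x''$ again has polynomial coefficients, and its transport equations are regular linear ordinary differential equations along the bicharacteristics. So it has a formal solution $e^{\kappa\tilde\varphi}(a_0+\kappa^{-1}a_1)$ which is holomorphic near our point, and $a_0 \ne 0$ can be prescribed on a transversal to the flow.

Let $\delta$ be the determinant of the Hessian of $\tilde\varphi$ in the variables $p''$. Where $\delta \ne 0$, the stationary phase formula transforms this solution into a formal solution $e^{\kappa\varphi}\tilde a(1+\kappa^{-1}\tilde b)$ of \eqref{eq:poly}. Here $\tilde a$ is a constant multiple of $a_0\delta^{-1/2}$, and $\tilde b$ is a polynomial in $a_0^{-1}$, $\delta^{-1}$ and the derivatives of $\tilde\varphi,a_0,a_1$. These statements are algebraic identities between finite jets, so they hold for holomorphic data. In particular, $\tilde b$ is meromorphic at $R_0$ along our bicharacteristic. Choose $a_0$ in such a way that $\tilde a$ agrees with a branch of $a$ on a transversal. Then $\tilde a=a$ by the first transport equation, and by the second one, $b-\tilde b$ is constant along the bicharacteristic.
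\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:H}]
By Lemma~\ref{l:angle} and Example~\ref{ex:exist}, we can keep the above assumption. Lemma~\ref{l:res} at $z=0$ and $z=\infty$ gives $(c \pm \frac l2)^2=h^2$. So either $l=0$ and $c=\pm h$, or $c=0$ and $l=2h$.

In the first case we can assume that $\Delta u=-h$. Let $\gamma$ be a gradient line with $u(\gamma(0))=0$, and let $B=\lim_{s \to \infty}(d(\cdot,\gamma(s))-s)$. The function $u+B$ is non-negative, vanishes on $\gamma$ and is harmonic. So $u=-B$, and the leaves are horospheres.

In the second case, Lemma~\ref{l:res} at a root $z_i$ gives
\begin{equation*}
  \sum_{j:\,z_j \ne z_i}\frac{z_i+z_j}{z_i-z_j}=0 .
\end{equation*}
Take $z_i$ of the largest modulus. The real parts of the summands are $(|z_i|^2-|z_j|^2)/|z_i-z_j|^2 \ge 0$, so all the roots have the same modulus. After adding a constant to $u$ we have $z_j=e^{i\theta_j}$, and \eqref{eq:H} becomes
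\begin{equation*}
  H(r)=\frac12\sum_{j=1}^{2h}\frac{\sinh r}{\cosh r-\cos\theta_j}.
\end{equation*}
If all the roots equal $-1$, we are done. Suppose they do not. Then $H(r)-h\tanh\frac r2$ has the sign of $r$ and vanishes only at $r=0$. Put $\sigma=h-\frac12$ and $\psi=(\cosh\frac u2)^{-2\sigma}$. We have
\begin{equation*}
  \Delta\psi+\sigma(h-\sigma)\psi=-\sigma\psi\tanh\tfrac u2\,\big(H(u)-h\tanh\tfrac u2\big).
\end{equation*}
So $\psi$ is a positive supersolution, and the right-hand side is bounded away from zero on the set $A=\{1 \le u \le 2\}$. As $\sigma>\frac h2$, the Green function of $\Delta+\sigma(h-\sigma)$ is comparable to $e^{-\sigma d}$ at large distances $d$ \cite{ADY}. The Riesz decomposition of $\psi$ now gives
\begin{equation}\label{eq:finite}
  \int_A e^{-\sigma d(o,p)}\,d\mathrm{vol}(p)<\infty .
\end{equation}

We show that $A$ is too large for this. Since $H(\pm\infty)=\pm h$, we have $P(\pm1) \ne 0$. Translate a point of $M$ with $\tau \ne \pm1$ to $o$, and view the normal exponential map as a map of $(p,R)$ to $\cE$. By \eqref{eq:omega}, its Jacobian at $(o,R)$ with respect to the Lebesgue measure is $2P(R)\chi_R^{-h-1}$. So it is a local diffeomorphism at $R=\pm1$. Hence there are open sets $O^\pm \subset \partial S$ such that $\pm u(n \cdot (0,t))>2$ for all $n \in O^\pm$ and all small $t$.

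Shrinking $O^-$, we can assume that $O^-n_0 \subset O^+$, where $n_0$ is a finite product of elements of $\exp\gv$. This product gives a horizontal broken line from each $n \in O^-$ to $nn_0$. At the height $t$, the speed of this line is $O(t^{-1/2})$, and so it spends a time at least $c_1\sqrt t$ in $A$, with $c_1>0$. The Haar measure of $\partial S$ is right-invariant. Therefore, within a fixed bounded subset of $\partial S$, the set of those $n$ for which $n \cdot (0,t) \in A$ has measure at least $c_2\sqrt t$, with $c_2>0$. For such $n$ we have $d(o,n \cdot (0,t)) \le -\log t+\mathrm{const}$. So the integral in \eqref{eq:finite} is at least a positive multiple of $\int_0^{t_0} t^{\sigma}\,t^{1/2}\,t^{-h-1}\,dt=\infty$, a contradiction.
\end{proof}

\section{The dual submanifold}
\label{s:dual}

In this section $u$ satisfies \eqref{eq:iso} with $H(r)=h\tanh\frac r2$, and $N=\{u=0\}$. By \eqref{eq:omega},
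\begin{equation}\label{eq:det1}
  \det Q(R\nu)=1 \quad \text{for all } R \text{ and all normals } \nu \text{ of } N.
\end{equation}
We assume that $\eta \not\equiv 0$ on $N$. For $q \in \cE$ consider the affine subspace $\Pi_q=\{p : D(p,q)=0\}$ of dimension $m$, and let
\begin{equation*}
  \Sigma=\{q \in S^* : \Pi_q \cap S \subset N\}.
\end{equation*}
Note that $\Pi_{o^*} \cap S$ is the ball $\{(V,1) : |V|<2\}$.

\begin{lemma} \label{l:ruled}
The set $\Sigma$ is a closed analytic submanifold of $S^*$ of dimension $k$. The sets $\Pi_q \cap S$, $q \in \Sigma$, are the fibres of a submersion of $N \cap \{\eta \ne 0\}$ onto $\Sigma$.
\end{lemma}
\begin{proof}
Let $p \in N$ be a point with $\eta \ne 0$, and translate it to $o$. Define $q(p)=(-2\eta^{-1}\xi,-1) \in S^*$. This is the only point $q$ such that $\Pi_q$ passes through $p$ and is tangent to $N$ at $p$. The direction of $\Pi_q$ is $\Pi=\{X : X_W+\{\eta^{-1}\xi,X_V\}=0\}$.

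The form $Q(R\nu)$ is continuous in $R \in \br$ (if $\zeta=0$, the singularity at $R=1/\tau$ is removable). By \eqref{eq:det1}, it is positive definite for all $R \in \br$. For $X \in \Pi$ we get from \eqref{eq:Q} that $Q(R\nu)(X)=-2R\<\nu,\II(X,X)\>+O(1)$ as $R \to \pm\infty$. Hence $\II$ vanishes on $\Pi \times \Pi$.

Near $p$, a conormal field of $N$ has the form $(-\frac12\eta'V_q,\eta')$, with $\eta' \ne 0$ and $q=q(p)$. Differentiate it in a direction $X \in \Pi$ and pair with $X' \in \Pi$. We obtain $\<\eta'\,dV_q(X),X'_V\>=0$. As $X'_V$ is arbitrary, $dV_q(X)=0$. Differentiating $D(p,q(p))=0$ we now see that $dq(X)=0$ for $X \in \Pi$, and that $dq(X) \ne 0$ for $X \notin \Pi$. So the map $p \mapsto q(p)$ has constant rank $k$, and its fibres are open subsets of the spaces $\Pi_q$. As $u$ is analytic, $q(p) \in \Sigma$.

Conversely, if $q \in \Sigma$, then $\eta \ne 0$ and $q(p)=q$ at every $p \in \Pi_q \cap S$. One can choose such a point $p$ depending continuously on $q \in S^*$. So $\Sigma$ is locally the image of a map of constant rank $k$. It is clearly closed.
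\end{proof}

Formula \eqref{eq:metric} defines an invariant pseudo-Riemannian metric $g$ on $S^*$. At $o^*$ we have $g(Y,Y)=|Y_W|^2-|Y_V|^2$. For $w=(\xi,\eta)$ with $\eta \ne 1$ put
\begin{equation*}
  C^*(w)=\big(2(1-\eta)^{-1}\xi,\; -(1+\eta)(1-\eta)^{-1}\big).
\end{equation*}
The complex linear map $(V,W) \mapsto (iV,-W)$ preserves \eqref{eq:metric} and takes $o$ to $o^*$. So the geodesics through $o^*$ are the curves $x \mapsto C^*(xw)$, up to parametrisation.

For $y \in \cE$ define a function on $S^*$ by
\begin{equation*}
  G_y(q)=-|D(q,y)|^2/t(q).
\end{equation*}
Suppose that $o^* \in \Sigma$. Denote $T=T_{o^*}\Sigma$, and let $\Lambda \subset \cE$ be its Euclidean orthogonal complement. The computation in Lemma~\ref{l:Q} shows that for $y=C^*(w)$, the point $o^*$ is critical for $G_y$ on $\Sigma$ if and only if $w \in \Lambda$. In that case the Hessian is $2\chi^{-1}Q^*(w)$, where
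\begin{equation}\label{eq:Qstar}
  Q^*(w)(Y)=\chi\,|Y_W-\{(1-\eta)^{-1}\xi,Y_V\}|^2-|Y_V|^2+2\<w,\II(Y,Y)\>, \qquad Y \in T.
\end{equation}

\begin{lemma} \label{l:dual}
In the above notation,
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
  \item \label{it:causal}
  The form $g$ is positive semidefinite on $T$.

  \item \label{it:det}
  For $w \in \Lambda$ with $\eta \ne 0$, we have $\det Q^*(xw)=c(w)x^{2k}$, where $c(w)$ does not depend on $x$.

  \item \label{it:pos}
  For $w \in \Lambda$ with $\eta \ne 1$, the form $Q^*(w)$ is positive semidefinite. So if $q \in \Sigma$ is a critical point of $G_y$ on $\Sigma$ and $D(q,y) \ne 0$, then the Hessian at $q$ is positive semidefinite.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{it:causal} Let $Y \in T$ be nonzero and let $p=(V,1)$, $|V|<2$. Lift $Y$ to a vector $X \in T_pN$. Then $X$ is not tangent to $\Pi_{o^*}$, that is, $X_W \ne 0$. Differentiating $D(p,q)=0$ we get $X_W+\overline{Y_W}=\frac12\{Y_V,V\}$. If $Y_V \ne 0$, the right-hand side fills the open ball of radius $|Y_V|$ as $V$ varies. So $|Y_W| \ge |Y_V|$.

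\eqref{it:det} For $y=(V,W)$ and $p'=(V',1) \in \Pi_{o^*} \cap S$, expanding both sides shows that
\begin{gather}
  F_y(p')=4t(y)+G_y(o^*)+B(V')/t(p'), \label{eq:three} \\
  B(V')=|V-\tfrac12(W+1)V'|^2-\tfrac14\big(|V|^2|V'|^2-|\{V,V'\}|^2\big). \notag
\end{gather}
The quadratic function $B$ vanishes, together with its differential, at $V'=2(W+1)^{-1}V$. Its Hessian is $\frac12|W+1|^2$ on $\bK V$ and $\frac12(|W+1|^2-|V|^2)$ on $(\bK V)^\perp$.

By \eqref{it:causal}, the projection $Y \mapsto Y_W$ maps $T$ onto a hyperplane of $\bK$. So $\Lambda$ contains a vector $(0,\eta)$ with $\eta \ne 0$, and the set of $w \in \Lambda$ with $|\xi|<|\eta|$ is open and non-empty. Take such a $w$, and let $y=C^*(xw)$, $x \ne 0$. The critical point of $B$ is then $p=(-2\eta^{-1}\xi,1)$, which lies in $N$ and does not depend on $x$. The two eigenvalues of the Hessian are $2x^2|\eta|^2/\chi_x$ and $2x^2(|\eta|^2-|\xi|^2)/\chi_x$.

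The identity \eqref{eq:three} can be translated to every $q \in \Sigma$. Thus near $p$, the function $F_y$ on $N$ is the sum of a constant, of the pull-back of $G_y$, and of a third function. The latter vanishes to the second order along a submanifold which passes through $p$ transversally to the fibres. So $p$ is a critical point of $F_y$. Up to a nonzero factor independent of $x$, the determinant of the Hessian of $F_y$ at $p$ equals
\begin{equation*}
  (x^2/\chi_x)^m\,\chi_x^{-k}\det Q^*(xw).
\end{equation*}
On the other hand, $|D(p,y)|=t(p)\,|W+1|$ and $|W+1|^2=4x^2|\eta|^2/\chi_x$. By Lemma~\ref{l:Q} and \eqref{eq:det1}, the same determinant is a constant multiple of $(x^2/\chi_x)^{m+k}$. Hence $x^{-2k}\det Q^*(xw)$ does not depend on $x$. This is a rational identity, and so it holds for all $w \in \Lambda$ with $\eta \ne 0$.

\eqref{it:pos} As $x \to \pm\infty$, the form $x^{-2}Q^*(xw)$ tends to $|\eta|^2|Y_W+\{\eta^{-1}\xi,Y_V\}|^2$. By \eqref{it:causal} and \eqref{eq:CS}, the limit is positive definite when $|\xi|<|\eta|$. Being semidefinite and rational in $w$, it is then positive definite for all $w$ in a dense subset of $\Lambda$. For such $w$ we have $c(w)>0$. The form $Q^*(xw)$ is continuous in $x \in \br$, is non-degenerate for $x \ne 0$, and is positive definite for large $|x|$. So it is positive definite for all $x \ne 0$, and the claim follows by continuity.
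\end{proof}

Let $\cR_q \subset T_q\Sigma$ be the kernel of $g$. By Lemma~\ref{l:dual}\eqref{it:causal}, it contains every null vector of $T_q\Sigma$.

\begin{lemma} \label{l:null}
We have $\cR_q \ne 0$ for all $q \in \Sigma$. On an open subset of $\Sigma$ where $\dim\cR_q$ is constant, every geodesic of $S^*$ with the initial vector in $\cR$ lies in $\Sigma$ for small values of the parameter.
\end{lemma}
\begin{proof}
Let $q=o^*$. As $Q^*(0)=g$, the first claim follows from Lemma~\ref{l:dual}\eqref{it:det}.

From the formula for $C^*$, a geodesic with the velocity $Y$ at $o^*$ has the affine acceleration $(\overline{Y_W}Y_V,|Y_W|^2)$ modulo $Y$. Comparing this with \eqref{eq:Qstar} we find
\begin{equation*}
  Q^*(xw)=g+2x\<w,\II^g\>+O(x^2),
\end{equation*}
where $\II^g(Y,Y')$ is the class modulo $T$ of $\nabla_YY'$, for the Levi-Civita connection of $g$. Let $n \in \cR_q$. By Lemma~\ref{l:dual}\eqref{it:pos}, $\II^g(n,n)=0$. Thus $\II(n,n) \equiv (\overline{n_W}n_V,|n_W|^2)$ modulo $T$.

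The vector $w_n=(-n_V,n_W)$ represents $g(n,\cdot)$, so it lies in $\Lambda$, and $\<w_n,\II(n,n)\>=0$. Since $|n_V|=|n_W|$, we have
\begin{equation*}
  n_W+x\{(1-xn_W)^{-1}n_V,n_V\}=n_W(1-x\overline{n_W})^{-1}.
\end{equation*}
So \eqref{eq:Qstar} gives $Q^*(xw_n)(n)=0$. By semidefiniteness, $n$ lies in the kernel of $Q^*(xw_n)$ for all small $x$. Hence $\<w_n,\II^g(n,Y)\>=0$ for all $Y \in T$.

It follows that for any section $n$ of $\cR$, the field $\nabla_nn$ is tangent to $\Sigma$, and $g(\nabla_nn,Y)=-g(n,\nabla_nY)=0$ for every tangent field $Y$. So $\nabla_nn \in \cR$, which means that the geodesic spray is tangent to the subbundle $\cR$.
\end{proof}

We will also need the null geodesics explicitly. If $|\xi|=|\eta| \ne 0$, the geodesic $C^*(xw)$ tends, as $x \to \infty$, to the point $\beta=(-2\eta^{-1}\xi,1) \in \partial S$, and it lies in $\Pi_\beta$. Thus every nonzero null vector $n$ of $S^*$ has an \emph{endpoint} $\beta(n)$, which depends analytically on $n$. Translate $\beta$ to the origin, so that $\Pi_\beta=\{W=0\}$. By \eqref{eq:metric} and \eqref{eq:CS}, at a point $(V',0)$ with $V' \ne 0$ the form $g$ is non-positive on the direction of $\Pi_\beta$, and its null vectors there are $(\gamma V',0)$, $\gamma \in \bK$. Translating the formula for $C^*$ we find that the geodesic with the initial vector $(-\gamma V',0)$ is
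\begin{equation}\label{eq:circle}
  s \mapsto \big((1+s\gamma)^{-1}V',\,0\big).
\end{equation}

\section{Proof of the classification}
\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Example~\ref{ex:exist}, all the foliations in the statement are isoparametric. Conversely, by Proposition~\ref{p:H} and Lemma~\ref{l:angle}, it remains to consider the case when $H(r)=h\tanh\frac r2$ and $\eta \not\equiv 0$ on $N$. We use the notation of Section~\ref{s:dual}.

We work on an open subset of $\Sigma$ where $\dim\cR_q$ is constant. For a nonzero $n \in \cR_q$, let $E(n)$ be the intersection of $T_q\Sigma$ with the direction of $\Pi_{\beta(n)}$. The form $g$ is both non-negative and non-positive on $E(n)$, so $n \in E(n) \subset \cR_q$. Choose $q_0$ and $n_0 \in \cR_{q_0}$ such that $e=\dim E(n)$ is constant near $n_0$. Take a small analytic submanifold $\Sigma' \subset \Sigma$ of dimension $k-e$ passing through $q_0$ transversally to $E(n_0)$. Extend $n_0$ to an analytic section $n$ of $\cR$ along $\Sigma'$, and put $\beta(q)=\beta(n(q))$.

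The map $\beta: \Sigma' \to \partial S$ is an immersion. Indeed, differentiating $D(q,\beta(q))=0$ shows that its kernel lies in $E(n)$. Denote its image by $\Gamma$. Moving $q_0$ slightly, we can assume that the intersection of $T\Gamma$ with the left-invariant distribution $\gv$ of $\partial S$ has constant rank. We translate $\beta(q_0)$ to the origin.

For $q \in \Sigma'$ write $q=\beta(q) \cdot (V'(q),0)$. Then $E(n(q))$ corresponds to $E_0(q)V'(q)$, where $E_0(q) \subset \bK$ is a subspace of dimension $e$. By Lemma~\ref{l:null} and \eqref{eq:circle},
\begin{equation}\label{eq:family}
  \beta(q) \cdot \big((1+\gamma)^{-1}V'(q),\,0\big) \in \Sigma
\end{equation}
for small $\gamma \in E_0(q)$. By analyticity, the same is true for all $\gamma \in E_0(q) \setminus (-\infty,-1]$.

\smallskip

We now rescale at the origin. View $T_0\Gamma$ as a subspace of $\gv \oplus \gz$. Let $\gv'$ be its intersection with $\gv$, and let $\gz'$ be its projection to $\gz$, so that $\dim\gv'+\dim\gz'=k-e$. Every point of $\gv' \oplus \gz'$ is a limit, as $\la \to \infty$, of points of the images of $\Gamma$ under the dilations $(V,W) \mapsto (\la V,\la^2W)$. To see this for a point $(\delta,Z)$, follow for the time $\la^{-1}$ a curve in $\Gamma$ which is tangent to the distribution $\gv$ and has the initial vector $\delta$. The $\gz$-coordinate of the resulting point is $O(\la^{-3})$. Then make a step $\la^{-2}X$ in the parameters of $\Gamma$, where $X \in T_0\Gamma$ projects to $Z$.

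The dilations are isometries. They take $u$ to $1$-Lipschitz solutions of $\Delta u=h\tanh\frac u2$. By \eqref{eq:family}, with $\gamma$ replaced by $\la\gamma$, these solutions vanish at a convergent family of points of $S$. By elliptic regularity, a subsequence converges smoothly to a solution $u_\infty$ of \eqref{eq:iso} with the same $H$. Denote $\gu=\{\bar\gamma V'(q_0) : \gamma \in E_0(q_0)\}$. Passing to the limit in \eqref{eq:family}, we see that $u_\infty$ vanishes on $\Pi_q \cap S$ for
\begin{equation}\label{eq:limit}
  q=q(\delta,Z,U')=\big(\delta+U',\; \tfrac14|\delta|^2+Z+\tfrac12\{\delta,U'\}\big),
\end{equation}
where $\delta \in \gv'$, $Z \in \gz'$, and $U'$ runs over a non-empty open cone in $\gu$. So Section~\ref{s:dual} applies to $u_\infty$, and its dual submanifold $\Sigma_\infty$ contains the points \eqref{eq:limit}.

Fix $U$ in this cone with $|U|=2$. After translating the point $(U,0)$ to $o^*$, the tangent vectors of the family \eqref{eq:limit} at that point become
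\begin{equation*}
  (U',-\tfrac12\{U,U'\}), \quad (\delta,[\delta,U]), \quad (0,Z), \qquad U' \in \gu, \; \delta \in \gv', \; Z \in \gz'.
\end{equation*}
By Lemma~\ref{l:dual}\eqref{it:causal} and \eqref{eq:CS}, the vectors of the first kind are null. So $\gu=KU$ for a subspace $K \subset \bK$ containing $1$. This holds for an open set of $U$, and so equality in \eqref{eq:CS} holds for any two vectors of $\gu$:
\begin{equation}\label{eq:uu}
  \gu \subset \bK U' \quad \text{for all nonzero } U' \in \gu .
\end{equation}
The null vectors $(\gamma U,-2\gamma)$, $\gamma \in K$, are $g$-orthogonal to the vectors of the other two kinds. This gives
\begin{equation}\label{eq:orth}
  \gz' \perp K, \qquad \{U,\delta\} \perp K \quad \text{for all } \delta \in \gv'.
\end{equation}
In particular $\gv' \perp \gu$. So the vectors listed above span a space of dimension $k$, and \eqref{eq:limit} parametrises a neighbourhood of $(U,0)$ in $\Sigma_\infty$.

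\begin{lemma} \label{l:horizontal}
We have $\gv'=0$.
\end{lemma}
\begin{proof}
Suppose that $\delta \in \gv'$ is nonzero, and put $B=\frac12\{U,\delta\} \in \gz$. By \eqref{eq:orth} we can write $B=\mu\ell+Z_0$, where $\mu \in \br$, $Z_0 \in \gz'$, and $\ell \in \gz$ is a unit vector orthogonal to $K \oplus \gz'$. For a small $\ve>0$ define elements $D_0,b,W$ of $\br \oplus \br\ell \cong \bc$ by
\begin{equation*}
  D_0=-2+\ve\ell, \qquad \overline{D_0}\,b=-\tfrac12|D_0|^2+\ve\ell, \qquad W=D_0+2b .
\end{equation*}
Then $b=1-\ve\ell+O(\ve^2)$ and $W=-\ve\ell+O(\ve^2)$. Let $y=(bU,W)$. At the point $q=q(\delta',Z,U')$ we have $G_y=4|D(y,q)|^2/|U'|^2$, where
\begin{equation*}
  D(y,q)=W+\tfrac14|\delta'|^2-Z+\tfrac12\{U',\delta'\}-\tfrac12\{\delta'+U',bU\}.
\end{equation*}
At $(U,0)$ this equals $D_0$. We claim that $(U,0)$ is a critical point of $G_y$ on $\Sigma_\infty$. The derivatives along $\gz'$ and along $(K \cap \gz)U$ vanish because these elements of $\gz$ are orthogonal to $1$ and $\ell$. The derivative along $U$ is $-4\re(\overline{D_0}b)-2|D_0|^2=0$. The derivative along $\delta' \in \gv'$ is $\<D_0-\overline{D_0}b,\{U,\delta'\}\>$, which vanishes because the first argument is real and the second one lies in $\gz$.

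Now consider the curve $q(\ve s\delta,\,2\ve sZ_0,\,U/\sigma)$, where $\sigma=1+2\mu s$. Put $B'=-\frac12\{\delta,bU\}=B+O(\ve)$. Along the curve we have $G_y=|\Psi(s)|^2$, with
\begin{equation*}
  \Psi(s)=\sigma W-2b+\ve sB+\sigma\big(\tfrac14\ve^2s^2|\delta|^2+\ve s(B'-2Z_0)\big).
\end{equation*}
Therefore $\Psi(0)=D_0$, and
\begin{equation*}
  \Psi'(0)=2\mu W+\ve(B+B'-2Z_0)=O(\ve^2), \qquad \Psi''(0)=\tfrac12\ve^2|\delta|^2+4\mu\ve(B'-2Z_0).
\end{equation*}
As $\<D_0,B'\>=-\<\overline{D_0}b,B\>=-\ve\mu$ and $\<D_0,Z_0\>=0$, we obtain
\begin{equation*}
  \tfrac12\tfrac{d^2}{ds^2}\big|_{s=0}G_y=-\ve^2(|\delta|^2+4\mu^2)+O(\ve^4).
\end{equation*}
This is negative for small $\ve$, which contradicts Lemma~\ref{l:dual}\eqref{it:pos}.
\end{proof}

Thus near $(U,0)$, the submanifold $\Sigma_\infty$ is an affine subspace. After the translation to $o^*$ we have
\begin{equation*}
  \II=0, \qquad T=\{(\gamma U_1,-\gamma) : \gamma \in K\} \oplus \gz', \quad \text{where } U_1=\tfrac12U .
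\end{equation*}
Let $\ell \in \gz$ be a unit vector orthogonal to the hyperplane $K \oplus \gz'$ of $\bK$. We apply Lemma~\ref{l:dual} to two vectors of $\Lambda$.

First take $w=(0,\ell)$. Then $Q^*(xw)(Y)=(1+x^2)|Y_W|^2-|Y_V|^2$, whose determinant is a nonzero multiple of $x^{2e}(1+x^2)^{k-e}$. By Lemma~\ref{l:dual}\eqref{it:det}, $e=k$. So $\gz'=0$, $K=\ell^\perp$, and $\Gamma$ is a point.

Next take $w=(\ell U_1,\ell)$ and $Y=(\gamma U_1,-\gamma)$, where $\gamma \in \gz \cap \ell^\perp$ is a unit vector. The vector $\gamma'=\{\ell U_1,\gamma U_1\}$ is orthogonal to $\gamma$. Write $x(1-x\ell)^{-1}\ell=b_0+b_1\ell$. Then $b_1=x/\chi_x$ and $\chi_x((1+b_0)^2+b_1^2)=1$, so
\begin{equation*}
  Q^*(xw)(Y)=\chi_x\,|(1+b_0)\gamma+b_1\gamma'|^2-1=-\frac{x^2}{1+x^2}\,\big(1-|\gamma'|^2\big).
\end{equation*}
By Lemma~\ref{l:dual}\eqref{it:pos} and \eqref{eq:CS}, $|\gamma'|=1$, and so $\ell U \in \bK(\gamma U)$ and $\gamma U \in \bK(\ell U)$. Together with \eqref{eq:uu}, this shows that $\bK U$ is contained in $\bK(\gamma U)$ for all such $\gamma$, and also in $\bK(\ell U)$. All these spaces have dimension $k+1$, so they coincide. Hence $\gm=\bK U$ is a submodule of $\gv$ of dimension $k+1$, and $k \in \{1,3,7\}$. Note that $\gm$ contains $V'=V'(q_0)$, and that $\gm=\bK X$ for every nonzero $X \in \gm$.

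\smallskip

We return to the original foliation. As $e=k$, the space $E_0(q_0)$ is a hyperplane in $\bK$; let $\ell'$ be its unit normal and let $U_*=\overline{\ell'}\,V' \in \gm$. By \eqref{eq:family}, the points $q=(V_q,0)$ with $V'=(1+\gamma)V_q$ and $\gamma \perp \ell'$ small form an open subset of $\Sigma$. For them,
\begin{equation*}
  \<V_q,U_*\>=\<\ell'V_q,(1+\gamma)V_q\>=(\re\ell')\,|V_q|^2 .
\end{equation*}
If $(V,W) \in \Pi_q \cap S$, then $W=\frac12\{V_q,V\}$, and so the $\gm$-component of $W^{-1}V$ is $2V_q/|V_q|^2$. Hence $\<W^{-1}V,U_*\>=2\re\ell'$ on an open subset of $N$. Normalising $U_*$, changing its sign if necessary and applying a dilation, we bring this equation to the form $\<V,WU\>=c|W|^2$, where $U \in \gm$ is a unit vector and $c \in \{0,1\}$. So $N$ has an open subset in common with the zero leaf of a foliation in case~\eqref{it:inv}. Near this subset, both functions $u$ are the signed distance to it. By analyticity, the two foliations coincide.
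\end{proof}

\begin{proof}[Proof of the Corollary]
The foliations in case~\eqref{it:vert} are homogeneous. If $S$ is symmetric, which is always the case for $k=1$, then those in case~\eqref{it:inv} are congruent to them by Example~\ref{ex:exist}.

Suppose that $S$ is not symmetric and $k \in \{3,7\}$. The isometry group of $S$ is generated by the left translations and the orthogonal automorphisms \cite[Chapter~4]{BTV}. So $\tau$ and $|\zeta|$ are constant on every co-oriented homogeneous hypersurface. A foliation in case~\eqref{it:inv} is not invariant under the translations by $\gz$, whereas both foliations in the conclusion of Lemma~\ref{l:angle} are. Hence it is not homogeneous. Its leaves are not horospheres, as $H$ is not constant.
\end{proof}

\end{document}
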